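\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Subproduct systems over $\NN\times\NN$: short proofs]{Tensor algebras of subproduct systems over $\NN\times\NN$: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gurevich's theorem that a good subproduct system over $\NN\times\NN$ is determined by its tensor algebra together with the vacuum character. A trace inequality shows that every vacuum preserving isometric isomorphism is unitarily implemented, whether or not the systems are good. The two coordinates of the grading are then recovered from the multiplication in degree two. When zero fibers are allowed the theorem has a degenerate exception, which we identify exactly.\\
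We also give short proofs of Gurevich's description of the character space and of his two numerical invariants.
\end{abstract}

\maketitle

\section{Introduction}
A subproduct system over $\NN\times\NN$ may be thought of as a bigraded algebra whose components $X(i,j)$ are finite-dimensional Hilbert spaces and whose multiplication maps are coisometries. The algebra acts on its Hilbert space completion by left multiplication. The norm closure of this action is the tensor algebra $\cA_X$, and one asks how much of $X$ it remembers.

Subproduct systems go back to Shalit and Solel \cite{SS} and to Bhat and Mukherjee \cite{BM}. Over $\NN$, it was shown in \cite[Theorem 9.7]{SS} that an isometric isomorphism of tensor algebras which preserves the vacuum character comes from an isomorphism of the systems. Davidson, Ramsey and Shalit \cite{DRS} deduced that the tensor algebra is a complete invariant, and Hartz and Shalit \cite{HS} extended this to infinite-dimensional fibers. In higher rank, Power \cite{P} and Power and Solel \cite{PS} treated product systems, using the geometry of the character space to recover the multigrading. Related questions for function algebras on noncommutative operator balls are studied in \cite{SSSS}.

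General subproduct systems over $\NN\times\NN$ were taken up by Gurevich \cite{G}. His main classification result \cite[Theorem 5.11]{G} says that if $X$ is \emph{good} (Definition \ref{good} below), then a vacuum preserving isometric isomorphism between $\cA_X$ and $\cA_Y$ is unitarily implemented, and $X\cong Y$. His proof, the only one we know of, first embeds the systems in product systems. It then uses Fourier expansions, the results of \cite{PS} on characters, a description of $\cM(\cA_X)$ as a variety, a lemma on linear isometries between such varieties, and a comparison of commutation relations. The proof given here needs none of these. Apart from Lemma \ref{basic}, it is finite-dimensional linear algebra.

Part of our argument follows the proof over $\NN$. We filter the algebra by powers of the vacuum ideal, and we use the fact that a contraction whose leading term sends the vacuum to a unit vector has no further terms. Both ideas come from \cite[Section 9]{SS} and appear in \cite{G}. Passing to leading terms is also the method of Dor-On and Markiewicz \cite{DM}. The obstacle over $\NN\times\NN$ is that the operator norm and the Hilbert norm agree on each fiber, but not on the sum of the fibers of a given total degree. We get around it by noting that a trace can be computed on a single orthonormal basis. Our other contribution is to replace the geometry of the character space by the eigenvalues of one finite matrix.

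Section 2 fixes the notation. In Section 3 we compute the character space, which is \cite[Theorem 3.11]{G}, directly from the definitions.

Section 4 contains the main result, Theorem \ref{main}, and does not depend on Section 3. The theorem includes one necessary correction. The statement in \cite{G} allows $Y(1,0)$ or $Y(0,1)$ to be zero, and in that generality it is false (Example \ref{flat}). We prove the unitary implementation in all cases, and we prove $X\cong Y$ in all cases but one, in which the dimensions of the fibers rule it out.

In Section 5 we drop the assumption on the vacuum and obtain \cite[Theorem 6.3 and Corollary 6.4]{G} by counting dimensions. All numbered references to \cite{G} are to the arXiv version of September 2011.

\section{Definitions}
Throughout, $\NN=\{0,1,2,\ldots\}$, and inner products are linear in the first variable.

\begin{defi}
A \emph{subproduct system} $X$ consists of finite-dimensional Hilbert spaces $X(s)$, $s\in\NN^2$, with $X(0,0)=\CC$, and coisometries
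$$U_{s,t}:X(s)\otimes X(t)\to X(s+t),$$
such that $xy:=U_{s,t}(x\otimes y)$ makes the algebraic direct sum $\cP_X=\bigoplus_s X(s)$ an associative algebra with unit $\Delta=1\in X(0,0)$.

An \emph{isomorphism} from $X$ to $Y$ is an algebra isomorphism $\cP_X\to\cP_Y$ which either maps every $X(i,j)$ unitarily onto $Y(i,j)$, or maps every $X(i,j)$ unitarily onto $Y(j,i)$.
\end{defi}

We write $E=X(1,0)$, $F=X(0,1)$ and $X_k=\bigoplus_{i+j=k}X(i,j)$. The iterated product
$$\mu_{i,j}:E^{\otimes i}\otimes F^{\otimes j}\to X(i,j)$$
is a composition of coisometries, hence a coisometry. In particular, $X_k$ is spanned by products of $k$ vectors of $X_1$.

The \emph{Fock space} $\cF_X$ is the Hilbert space direct sum of the fibers, and $Q_k$ denotes its projection onto $X_k$. Multiplication by $x\in X(s)$, on either side, has norm at most $\|x\|$ on each fiber and sends different fibers into different fibers. So every $x\in\cP_X$ defines bounded operators $L_x$ and $R_x$ of left and right multiplication on $\cF_X$. Since $L_x\Delta=x$, we have
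\begin{equation}\label{norm}
\|L_x\|=\|x\|\qquad\text{whenever $x$ lies in a single fiber.}
\end{equation}
The \emph{tensor algebra} $\cA_X$ is the norm closure of $\{L_x:x\in\cP_X\}$. Its \emph{vacuum character} is $\alpha_0^X(T)=\langle T\Delta,\Delta\rangle$. For $k\geq0$ put
$$\cN_k(X)=\{T\in\cA_X\::\:Q_jT\Delta=0\text{ for all }j<k\}.$$
These are closed subspaces, with $\cN_0(X)=\cA_X$ and $\cN_1(X)=\ker\alpha_0^X$.

\begin{lem}\label{basic}
\textbf{(a)} If $T\in\cA_X$ and $T\Delta=x\in\cP_X$, then $T=L_x$.\\
\textbf{(b)} For $k\geq1$, $\cN_k(X)$ is the closed span of the products of $k$ elements of $\ker\alpha_0^X$.
\end{lem}
\begin{proof}
\textbf{(a)} By associativity $T$ commutes with every $R_y$, so $Ty=R_yT\Delta=xy$ for all $y\in\cP_X$.

\textbf{(b)} Let $T=\lim_\nu L_{x_\nu}$ belong to $\cN_k(X)$. For $j<k$ we have $Q_jx_\nu\to0$, and hence $L_{Q_jx_\nu}\to0$, because $X_j$ is finite-dimensional. Thus $\cN_k(X)$ is the closed span of the operators $L_x$ with $x\in X_j$, $j\geq k$. Each of these is a sum of products of $k$ elements of $\cN_1(X)$. The same description gives $\cN_k(X)\cN_l(X)\subset\cN_{k+l}(X)$, which yields the opposite inclusion.
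\end{proof}

Next we attach a polynomial ideal to $X$. Fix orthonormal bases $e_1,\ldots,e_m$ of $E$ and $f_1,\ldots,f_n$ of $F$. Let $\pi:\CC\langle z,w\rangle\to\cP_X$ be the unital homomorphism from the free algebra with $\pi(z_i)=e_i$ and $\pi(w_j)=f_j$, and let $\epsilon:\CC\langle z,w\rangle\to\CC[z,w]$ be the map that lets the variables commute. Both maps are onto, and we define
$$J_X=\epsilon(\ker\pi).$$
Thus the unital homomorphisms from $\cP_X$ to a commutative algebra correspond to the $(m+n)$-tuples in that algebra which annihilate $J_X$. Both $\pi$ and $\epsilon$ respect bidegree, so $J_X$ is a bihomogeneous ideal. Its elements have no constant or linear terms, since $\pi$ is injective in total degree at most one.

We identify $E^{\otimes i}\otimes F^{\otimes j}$ with the span of the words consisting of $i$ letters $z$ followed by $j$ letters $w$. On this space $\pi=\mu_{i,j}$. Hence $q^\xi:=\epsilon(\xi)$ lies in $J_X$ for every $\xi\in\ker\mu_{i,j}$.

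\medskip
\noindent\textit{Remark:} This is the ideal that is given by generators in \cite[Theorem 3.11]{G}. Indeed, let $u:F\otimes E\to E\otimes F$ be a commutation relation, that is, a unitary with $\mu_{1,1}u=U_{(0,1),(1,0)}$. The elements $w_jz_i-u(f_j\otimes e_i)$ lie in $\ker\pi$, and modulo these every word can be rewritten with all $z$'s to the left of all $w$'s. So these elements and the spaces $\ker\mu_{i,j}$ generate $\ker\pi$, and their images under $\epsilon$ generate $J_X$. For the standard systems of \cite{G}, $\mu_{i,j}$ is the orthogonal projection onto $X(i,j)$, and these images are exactly the generators listed there.

\begin{defi}\label{good}
The system $X$ is \emph{good} if $J_X$ contains no nonzero polynomial of bidegree $(i,0)$ or $(0,j)$.
\end{defi}

\section{Characters}
Let $\cM(\cA_X)$ be the character space with its weak-$*$ topology, and put
$$\Omega_X=\{(z,w)\in\CC^m\times\CC^n\::\:\|z\|,\|w\|\leq1,\ p(z,w)=0\text{ for all }p\in J_X\}.$$
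As in \cite[Proposition 3.1]{PS} and \cite{G}, we treat interior points first and then pass to a limit. However, there is no need to realize the characters as vector states, since a crude estimate improves itself.

\begin{thm}\label{chars}
The map $\alpha\mapsto(\alpha(L_{e_1}),\ldots,\alpha(L_{e_m}),\alpha(L_{f_1}),\ldots,\alpha(L_{f_n}))$ is a homeomorphism of $\cM(\cA_X)$ onto $\Omega_X$.
\end{thm}
\begin{proof}
Characters are contractive, so by \eqref{norm} the map takes values in $\Omega_X$. It is continuous, and it is injective because the $L_{e_i}$ and $L_{f_j}$ generate $\cA_X$. As $\cM(\cA_X)$ is compact, only surjectivity remains.

Let $\chi:\cP_X\to\CC$ be the homomorphism given by $(z,w)\in\Omega_X$. The functional $\chi\circ\mu_{i,j}=(\chi|_E)^{\otimes i}\otimes(\chi|_F)^{\otimes j}$ has norm at most $1$. Since $\mu_{i,j}^\ast$ is an isometric right inverse of $\mu_{i,j}$, so does $\chi|_{X(i,j)}$. For $0<r<1$ let $\chi_r$ be the homomorphism which equals $r^k\chi$ on $X_k$. If $x\in\cP_X$ has components $x_{ij}\in X(i,j)$, then
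$$|\chi_r(x)|\leq\sum_{i,j}r^{i+j}\|x_{ij}\|\leq(1-r)^{-2}\|x\|\leq(1-r)^{-2}\|L_x\|.$$
So $L_x\mapsto\chi_r(x)$ extends to a character of $\cA_X$, and therefore $|\chi_r(x)|\leq\|L_x\|$. Letting $r\to1$ gives $|\chi(x)|\leq\|L_x\|$, so $\chi$ extends as well.
\end{proof}

\section{Recovering the system from its tensor algebra}
We call an algebra isomorphism $\phi:\cA_X\to\cA_Y$ \emph{vacuum preserving} if $\alpha_0^Y\circ\phi=\alpha_0^X$. Its inverse then has the same property, so the direction of $\phi$ is immaterial.

\subsection{The total degree}
The first step holds for arbitrary systems.

\begin{prop}\label{unitary}
Let $\phi:\cA_X\to\cA_Y$ be a vacuum preserving isometric isomorphism. Then there is a unitary $V:\cF_X\to\cF_Y$ which maps each $X_k$ onto $Y_k$, is multiplicative on $\cP_X$, and satisfies $\phi(T)=VTV^\ast$ for all $T\in\cA_X$.
\end{prop}
\begin{proof}
By Lemma \ref{basic}(b), $\phi(\cN_k(X))=\cN_k(Y)$ for all $k$. The map $T\mapsto Q_kT\Delta$ identifies $\cN_k(X)/\cN_{k+1}(X)$ with $X_k$ as a vector space, and likewise for $Y$. Hence $\phi$ induces a linear bijection $V_k:X_k\to Y_k$, with
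$$V_kx=Q_k\phi(L_x)\Delta,\qquad V_k^{-1}y=Q_k\phi^{-1}(L_y)\Delta.$$
Choose an orthonormal basis $x_1,\ldots,x_d$ of $X_k$ in which every vector lies in a single fiber. By \eqref{norm},
\begin{equation}\label{chain}
\|V_kx_i\|\leq\|\phi(L_{x_i})\Delta\|\leq\|L_{x_i}\|=1.
\end{equation}
So the singular values $\sigma_1,\ldots,\sigma_d$ of $V_k$ satisfy $\sum_i\sigma_i^2=\operatorname{tr}(V_k^\ast V_k)\leq d$. The same argument for $\phi^{-1}$, with a basis of $Y_k$, gives $\sum_i\sigma_i^{-2}\leq d$. Therefore
$$\sum_{i=1}^d(\sigma_i-\sigma_i^{-1})^2\leq d-2d+d=0,$$
and $V_k$ is unitary.

Now equality holds throughout \eqref{chain}. Since $V_kx_i$ is an orthogonal projection of $\phi(L_{x_i})\Delta$, the two vectors coincide, and Lemma \ref{basic}(a) gives $\phi(L_{x_i})=L_{V_kx_i}$. Put $V=\bigoplus_kV_k$. By linearity $\phi(L_x)=L_{Vx}$ for all $x\in\cP_X$. Applying $\phi(L_{xx'})=\phi(L_x)\phi(L_{x'})$ to $\Delta$, we get $V(xx')=(Vx)(Vx')$. This says that $VL_x=\phi(L_x)V$, and the last assertion follows by continuity.
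\end{proof}

\subsection{The two coordinates}
It remains to find $E$ and $F$ inside $X_1$. Let $\mu_X:X_1\otimes X_1\to X_2$ be the multiplication map, and put $G_X=\mu_X^\ast\mu_X$. The point is that the fiber $X(1,1)$ is reached in two ways, while $X(2,0)$ and $X(0,2)$ are reached in only one.

\begin{lem}\label{gram}
\textbf{(a)} Every vector fixed by $G_X$ lies in $(E\otimes E)\oplus(F\otimes F)$. The number $2$ is an eigenvalue of $G_X$ if and only if $X(1,1)\neq0$.\\
\textbf{(b)} If $X$ is good, then $G_X$ fixes $v\otimes v$ for every $v\in E\cup F$.
\end{lem}
\begin{proof}
\textbf{(a)} The subspaces $E\otimes E$, $F\otimes F$ and $H=(E\otimes F)\oplus(F\otimes E)$ are mapped by $\mu_X$ into orthogonal fibers, so they reduce $G_X$. On the first two, $\mu_X$ is a coisometry onto the fiber and $G_X$ is a projection. On $H$, $\mu_X$ is a row of two coisometries onto $X(1,1)$, so $(\mu_X|_H)(\mu_X|_H)^\ast=2I_{X(1,1)}$. Hence $G_X|_H$ is twice a projection of rank $\dim X(1,1)$.

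\textbf{(b)} Let $v=\sum_ic_ie_i\in E$ and $\xi\in\ker\mu_{2,0}$. The polynomial $q^\xi\in J_X$ has bidegree $(2,0)$, so it is zero, and $\langle\xi,v\otimes v\rangle=q^\xi(\overline{c_1},\ldots,\overline{c_m})=0$. Thus $v\otimes v$ lies in $(E\otimes E)\ominus\ker\mu_{2,0}$, which is the range of the projection $G_X|_{E\otimes E}$. The case $v\in F$ is symmetric.
\end{proof}

\begin{thm}\label{main}
Let $X$ and $Y$ be subproduct systems over $\NN^2$, with $X$ good, and let $\phi:\cA_X\to\cA_Y$ be a vacuum preserving isometric isomorphism. Then $\phi(T)=VTV^\ast$ for a unitary $V:\cF_X\to\cF_Y$. Moreover, $V$ restricts to an isomorphism from $X$ to $Y$, unless
\begin{equation}\label{exception}
X(1,0)\neq0,\quad X(0,1)\neq0,\quad X(1,1)=0,\quad\text{and $Y(1,0)$ or $Y(0,1)$ is zero.}
\end{equation}
In case \eqref{exception} the two systems are not isomorphic.
\end{thm}
\begin{proof}
Take $V$ from Proposition \ref{unitary}, and write $E'=Y(1,0)$, $F'=Y(0,1)$. Since $\mu_Y(V_1\otimes V_1)=V_2\mu_X$, the unitary $V_1\otimes V_1$ intertwines $G_X$ with $G_Y$.

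Let $v\in E\cup F$, and write $Vv=a+b$ with $a\in E'$, $b\in F'$. By Lemma \ref{gram}(b), $G_Y$ fixes $(a+b)\otimes(a+b)$. By Lemma \ref{gram}(a) for $Y$, the component $a\otimes b$ of this vector vanishes, so $a=0$ or $b=0$. A vector space is not the union of two proper subspaces. Hence each of $VE$ and $VF$ is contained in $E'$ or in $F'$.

Suppose that $VE\subset E'$ and $VF\subset F'$. As $V$ is multiplicative and $\mu_{i,j}$ is onto, $V$ maps each $X(i,j)$ into $Y(i,j)$. It maps onto $Y(i,j)$ because $VX_{i+j}=Y_{i+j}$. So $V$ is an isomorphism of subproduct systems. If $VE\subset F'$ and $VF\subset E'$, the same holds with $Y(j,i)$ in place of $Y(i,j)$.

Otherwise, $VE$ and $VF$ are both nonzero and lie in the same summand of $Y_1=E'\oplus F'$. They span $Y_1$, so the other summand is zero, and hence $Y(1,1)=0$. Then $2$ is not an eigenvalue of $G_Y$, nor of $G_X$, so $X(1,1)=0$. This is \eqref{exception}. In that case no isomorphism exists, because an isomorphism preserves the number of nonzero fibers of total degree one.
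\end{proof}

\noindent\textit{Remark:} Goodness was used only in bidegrees $(2,0)$ and $(0,2)$. The proof in \cite[Proposition 5.10]{G} places both character spaces in the same normed space $\CC^m\times\CC^n$, and so treats $Y$ as having the same generating dimensions as $X$. Under that assumption \eqref{exception} cannot occur. Nor can it occur under the convention that generating fibers are nonzero.

\medskip
Without such an assumption, the exception occurs for every good $X$ that satisfies the first three conditions in \eqref{exception}.

\begin{examp}\label{flat}
Suppose $E,F\neq0$ and $X(1,1)=0$. Then $X(i,j)=0$ for all $i,j\geq1$. For $k,l\geq1$, the multiplication $X_k\otimes X_l\to X_{k+l}$ is therefore $U_{(k,0),(l,0)}\oplus U_{(0,k),(0,l)}$ on the two unmixed summands and zero on the others. This is a coisometry. So the same multiplication defines a subproduct system $Y$ with $Y(k,0)=X_k$ and $Y(i,j)=0$ for $j>0$. The systems $X$ and $Y$ have the same Fock space, tensor algebra and vacuum character, but they are not isomorphic.

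For a good example, take $\cP_X=\CC[z,w]/(zw)$ with orthonormal basis $1,z^k,w^k$ $(k\geq1)$. Here $J_X=(zw)$. The generating fibers have dimensions $(1,1)$ in $X$ and $(2,0)$ in $Y$. This example shows that \cite[Example 5.12 and Corollary 6.5]{G} also require the generating fibers of $Y$ to be nonzero.
\end{examp}

\section{Isomorphisms that may move the vacuum}
Let $d_X=\dim X(1,0)+\dim X(0,1)$. Let $k_X\geq2$ be the least total degree of a nonzero polynomial in $J_X$, with $k_X=\infty$ if $J_X=0$. Write $\fm_a$ for the ideal of polynomials vanishing at a point $a$. Thus $p\in\fm_a^k$ means that $a$ is a root of $p$ of multiplicity at least $k$.

The next theorem is proved in \cite{G} with a family of homomorphisms into $\CC[t]/(t^k)$, together with invariance of domain. We combine that family into a single homomorphism, after which comparing dimensions is enough.

\begin{thm}\label{invariants}
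Let $\phi:\cA_X\to\cA_Y$ be a bounded isomorphism, and let $a\in\Omega_X$ be the point corresponding to $\alpha_0^Y\circ\phi$. Then $d_X=d_Y$, $k_X=k_Y$, and $a$ is a root of multiplicity at least $k_Y$ of every polynomial in $J_X$.
\end{thm}
\begin{proof}
Fix an integer $k$ with $2\leq k\leq k_Y$, and put $B=\CC[t_1,\ldots,t_{d_Y}]/\fm_0^k$. Since $J_Y$ is homogeneous, it is contained in $\fm_0^k$. So there is a surjective homomorphism $\beta_0:\cP_Y\to B$ which sends the chosen basis of $Y_1$ to $t_1,\ldots,t_{d_Y}$. It vanishes on $Y_j$ for $j\geq k$. Hence
$$\beta(T)=\sum_{j<k}\beta_0(Q_jT\Delta)$$
is a continuous map $\cA_Y\to B$ with $\beta(L_y)=\beta_0(y)$, and so it is a surjective homomorphism. The constant term of $\beta(T)$ is $\alpha_0^Y(T)$.

The homomorphism $x\mapsto\beta(\phi(L_x))$ from $\cP_X$ to $B$ has dense range, and is therefore onto, as $B$ is finite-dimensional. Since $B$ is commutative, it induces a surjective homomorphism $\rho:\CC[z,w]\to B$ with $J_X\subset\ker\rho$. The constant term of $\rho(p)$ is $p(a)$, so $\rho(\fm_a^k)=0$. We obtain a surjection
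\begin{equation}\label{jets}
\CC[z,w]/\fm_a^k\longrightarrow\CC[t_1,\ldots,t_{d_Y}]/\fm_0^k.
\end{equation}
For $k=2$ it gives $1+d_X\geq1+d_Y$. The inverse of $\phi$ is also bounded, so $d_X=d_Y$ by symmetry. The two sides of \eqref{jets} then have the same dimension for every $k$ under consideration. Thus \eqref{jets} is injective, and $J_X\subset\ker\rho=\fm_a^k$. This proves the assertion on multiplicities.

Finally, a nonzero polynomial in $\fm_a^k$ has degree at least $k$. Hence $k_X\geq k_Y$, and equality follows by symmetry.
\end{proof}

\end{document}
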